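\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}[section]

\title{Two triangular matrices and the embedding question of Collins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Darbinyan's theorem that a torsion-free group with decidable word problem need not embed in a group with decidable conjugacy problem. Our example is a quotient of a group generated by two triangular $3\times 3$ matrices. It is solvable of derived length $3$, which is the least possible for a finitely generated example.
\end{abstract}

\section{Introduction}

The subject of this note is Problem 5.21 of the Kourovka Notebook \cite{kourovka}, due to Collins.
\begin{quote}
Question 1. Is each torsion-free group with decidable word problem a subgroup of some group with decidable conjugacy problem?
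\end{quote}
If torsion is allowed, there is a counterexample, which Collins attributes to Macintyre. On the positive side, Olshanskii and Sapir \cite{os} proved that the embedding exists for all countable groups with decidable power problem. Question 1 was answered in the negative by Darbinyan \cite{darbinyan}, who found a finitely generated solvable counterexample of derived length $4$ and deduced that there is a finitely presented one. We prove his theorem in the following slightly stronger form.

\begin{theorem}\label{main}
Some finitely generated torsion-free group with decidable word problem does not embed in any group with decidable conjugacy problem. Such a group exists in each of the following classes:
\begin{enumerate}
\item[(a)] two-generated solvable groups of derived length $3$;
\item[(b)] solvable groups of any prescribed derived length $d\ge 3$, in particular $d=4$;
\item[(c)] finitely presented groups.
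\end{enumerate}
\end{theorem}

The number $3$ cannot be lowered, because Noskov \cite{noskov} proved that every finitely generated metabelian group has decidable conjugacy problem.

The proof in \cite{darbinyan} starts from two infinite families of abelian groups and adjoins infinitely many conjugating generators. It solves the word problem in the resulting metabelian group, and then reaches a finitely generated group through the wreath product embedding theorem of \cite{darbinyan-emb}. We write down a two-generated group directly. The simplification comes from the implication
\begin{equation}\label{idea}
v=u^{q}\ \text{ and }\ huh^{-1}=v\quad\Longrightarrow\quad hvh^{-1}=(huh^{-1})^q=u^{q^2},
\end{equation}
which holds in every group. If $u$ has infinite order and $w=u^{\pm q^2}$, then any conjugator $h$ reveals the sign, even to someone who does not know $q$. So it suffices to conjugate elements to their own powers. For $q=2^k$, the powers of a single diagonal matrix do this, and the same matrix makes the group finitely generated. Neither the infinitely generated metabelian group nor the wreath product theorem is needed. Only the passage to (c) uses an embedding theorem, namely the version of Higman's theorem that \cite{darbinyan} uses for the same purpose.

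Several ideas are borrowed. From \cite{darbinyan} we take the use of recursively inseparable sets, the recording of an enumeration index in an exponent, and the step of finding a conjugator for one pair of elements and testing it on another. Exponents were used in a similar way by McCool \cite{mccool}. Our matrix group is a variant of P.~Hall's centre-by-metabelian group \cite{hall}, which corresponds to putting $1$ in place of the diagonal entry $2$ below. For an earlier use of centre-by-metabelian groups to combine a decidable word problem with another, undecidable, problem, see \cite[Proposition 3.2]{alm}.

Finally, we recall a classical fact (see \cite{smullyan}). There are disjoint recursively enumerable sets $\mathcal N,\mathcal M\subset\mathbb N=\{1,2,\dots\}$ that are \emph{recursively inseparable}: no recursive set contains $\mathcal N$ and is disjoint from $\mathcal M$. For example, let $\mathcal N$ and $\mathcal M$ consist of those $e$ for which the $e$-th program, run on input $e$, outputs $0$ and $1$ respectively. If $e$ were a program for the characteristic function of a separating set, both outputs on input $e$ would be contradictory.

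\section{Countable groups and decision problems}

Decision problems in a group $H$ refer to a generating set that is finite or enumerated by $\mathbb N$. The \emph{word problem} asks whether a given word in the generators and their inverses represents $1$. The \emph{conjugacy problem} asks whether two given words represent conjugate elements. We allow the overgroups in Theorem \ref{main} to be infinitely generated.

Suppose that $H$ has decidable conjugacy problem. Then it has decidable word problem, since only $1$ is conjugate to $1$. Hence a conjugator for two conjugate elements can be found by trying all words in turn. Also, words in the generators of a finitely generated subgroup can be effectively rewritten in the generators of $H$, by substituting a fixed word for each letter.

For part (c) we quote the following form of Higman's embedding theorem.

\begin{thm}[\cite{ac}, \cite{cv}]\label{higman}
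Every finitely generated torsion-free group with decidable word problem embeds in a finitely presented torsion-free group with decidable word problem.
\end{thm}

Here the embedding and the decidability of the word problem come from the proof of the Higman--Clapham--Valiev theorem by Aanderaa and Cohen \cite{ac}. Their overgroup is built from the given group and free abelian groups by direct products, free products and HNN extensions, so it has no torsion; see \cite[Sections 4 and 5]{cv}.

\section{The construction}

Fix $\mathcal N=\{n_1,n_2,\dots\}$ and $\mathcal M=\{m_1,m_2,\dots\}$ as in the introduction, each listed computably and without repetitions. We say that $n_k$ has \emph{type} $(k,1)$ and that $m_k$ has \emph{type} $(k,-1)$. Each $n\in\mathbb N$ has at most one type. Define a subspace $K_n$ of $\mathbb Q^3$ by
\[
K_n=\begin{cases}
\{(\alpha,\beta,\gamma)\mid \alpha+2^k\beta+\epsilon 4^k\gamma=0\}&\text{if $n$ has type $(k,\epsilon)$,}\\
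\{0\}&\text{if $n\notin\mathcal N\cup\mathcal M$.}
\end{cases}
\]
Let $R=\mathbb Q[x,x^{-1}]$, and consider its $\mathbb Q$-subspace
\[
K=\Big\{\sum_i r_ix^i\in R\ \Big|\ (r_{3n},r_{3n+1},r_{3n+2})\in K_n\text{ for all }n\ge1\Big\}.
\]
Note that $K$ contains all negative powers of $x$.

Let $T$ be the group of all matrices
\[
t=\begin{pmatrix}2^m&f&r\\0&x^m&g\\0&0&1\end{pmatrix},\qquad m\in\mathbb Z,\quad f,g,r\in R.
\]
Let $U$ be the subgroup where $m=0$, and write $z(r)$ for the matrix with $m=0$, $f=g=0$ and corner entry $r$. Then $z(r)z(r')=z(r+r')$, and for $t$ as above
\begin{equation}\label{scale}
t\,z(r')\,t^{-1}=z(2^m r').
\end{equation}
In particular, $z(K)$ is normal in $T$. Define $G$ to be the subgroup of $T/z(K)$ generated by the images of
\[
a=\begin{pmatrix}1&1&0\\0&1&1\\0&0&1\end{pmatrix}
\qquad\text{and}\qquad
s=\begin{pmatrix}2&0&0\\0&x&0\\0&0&1\end{pmatrix}.
\]
We use the same notation for a matrix and its image.

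\begin{lemma}\label{structure}
The group $G$ is torsion-free and solvable of derived length at most $3$.
\end{lemma}
\begin{proof}
The factors of the normal series $T\ge U\ge z(R)\ge z(K)$ are $\mathbb Z$, $R\oplus R$ and $R/K$. All three are torsion-free abelian groups, the last because it is a vector space over $\mathbb Q$.
\end{proof}

\begin{lemma}\label{wp}
The group $G$ has decidable word problem.
\end{lemma}
\begin{proof}
Given a word in $a^{\pm1},s^{\pm1}$, multiply out the matrices. The word is trivial in $G$ exactly when the product is $z(r)$ with $r\in K$. Since $r$ has finitely many non-zero coefficients, it remains to decide, given $n$ and a non-zero triple $(\alpha,\beta,\gamma)$, whether the triple lies in $K_n$.

After clearing denominators, we may assume that the triple is integral. If $\alpha+2^k\beta\pm4^k\gamma=0$, then $\alpha$ and $\beta$ are not both zero, and $2^k$ divides the first of them that is non-zero. Hence $k\le|\alpha|+|\beta|$. So we compute $n_k$ and $m_k$ for all $k\le|\alpha|+|\beta|$. If $n$ is not among them, the triple is not in $K_n$. Otherwise we have found the type of $n$, and we check the equation of $K_n$.
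\end{proof}

Put $[b,c]=bcb^{-1}c^{-1}$. For $i,n\ge1$, define the following words in $a$ and $s$:
\[
z_i=[a,s^ias^{-i}],\qquad u_n=z_{3n},\quad v_n=z_{3n+1},\quad w_n=z_{3n+2}.
\]

\begin{lemma}\label{relations}
If $n$ has type $(k,\epsilon)$, then in $G$ we have
\[
u_n\ne1,\qquad v_n=u_n^{2^k}=s^ku_ns^{-k},\qquad w_n=u_n^{\epsilon4^k}.
\]
\end{lemma}
\begin{proof}
The commutator of two matrices in $U$ with superdiagonals $(f,g)$ and $(f',g')$ is $z(fg'-f'g)$. The superdiagonal of $a$ is $(1,1)$, and that of $s^ias^{-i}$ is $(2^ix^{-i},x^i)$. Thus $z_i=z(x^i-2^ix^{-i})$, which equals $z(x^i)$ in $G$ because $x^{-i}\in K$. By the definition of $K_n$,
\[
x^{3n}\notin K,\qquad x^{3n+1}-2^kx^{3n}\in K,\qquad x^{3n+2}-\epsilon4^kx^{3n}\in K.
\]
This gives $u_n\neq 1$, $v_n=u_n^{2^k}$ and $w_n=u_n^{\epsilon4^k}$. The remaining equality follows from \eqref{scale} with $t=s^k$.
\end{proof}

\begin{lemma}\label{final}
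No group with decidable conjugacy problem contains $G$.
\end{lemma}
\begin{proof}
Suppose that $G\le H$ and that $H$ has decidable conjugacy problem. Consider the following algorithm with input $n\in\mathbb N$.
\begin{quote}
If $u_n$ and $v_n$ are not conjugate in $H$, reject $n$. Otherwise find some $h\in H$ with $hu_nh^{-1}=v_n$. Accept $n$ if $hv_nh^{-1}=w_n$, and reject it if not.
\end{quote}
By the remarks in Section 2, every step is effective and the algorithm halts on all inputs. So the set of accepted numbers is recursive.

Let $n$ have type $(k,\epsilon)$. By Lemma \ref{relations}, $u_n$ and $v_n=u_n^{2^k}$ are conjugate, so the algorithm finds some $h$. Whichever $h$ it finds, \eqref{idea} gives $hv_nh^{-1}=u_n^{4^k}$. Now $w_n=u_n^{\epsilon4^k}$, and $u_n$ has infinite order by Lemmas \ref{structure} and \ref{relations}. Therefore $n$ is accepted if and only if $\epsilon=1$. The algorithm thus accepts every element of $\mathcal N$ and rejects every element of $\mathcal M$, which is impossible for recursively inseparable sets.
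\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{structure}, \ref{wp} and \ref{final}, the two-generated group $G$ has the required properties and derived length at most $3$. Its own conjugacy problem is undecidable by Lemma \ref{final}, so by Noskov's theorem it is not metabelian. This proves (a).

The conclusion of Lemma \ref{final} passes to every group that contains $G$. For (b), take $G\times \mathrm{UT}_{2^d}(\mathbb Z)$. The unitriangular group $\mathrm{UT}_{2^d}(\mathbb Z)$ is finitely generated and torsion-free, has decidable word problem, and has derived length $d$. Since $d\ge3$, the product has all these properties too. For (c), apply Theorem \ref{higman} to $G$.
\end{proof}

\end{document}
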